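\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{proc}[theo]{Procedure}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\overline{e}}
\newcommand{\su}{\subseteq}
\newcommand{\mi}{\setminus}
\newcommand{\exc}{\operatorname{exc}}

\title{The asymptotically optimal constant in the conjecture of Erd\H{o}s, Faudree, Rousseau and Schelp on subgraphs of minimum degree $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
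\noindent Erd\H{o}s, Faudree, Rousseau and Schelp conjectured, and Sauermann proved, that $(k-1)n-\binom{k}{2}+2$ edges in a graph on $n\geq k-1$ vertices force a subgraph of minimum degree at least $k$ on at most $(1-\eps_k)n$ vertices, for some $\eps_k>0$. Her proof gives $\eps_k=\Omega(k^{-3})$. We show that the best possible constant is $(1+o(1))/(2k^2)$. More precisely, we prove the statement with $\eps_k=1/(2(k+6)^2)$, and we construct asymptotically matching examples from affine planes. We also show that the order of magnitude remains $k^{-2}$ when any fixed number of further edges is present.
\end{abstract}

\section{Introduction}

Fix an integer $k\geq 2$. The number of edges needed to force a subgraph of minimum degree at least $k$ was determined by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{efrs}.

\begin{fact}\label{fact}
If a graph has $n\geq k-1$ vertices and more than $(k-1)n-\binom{k}{2}$ edges, then one of its subgraphs has minimum degree at least $k$.
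\end{fact}

Indeed, a graph without such a subgraph can be reduced to $k-1$ vertices by repeatedly deleting a vertex of degree at most $k-1$. It therefore has at most $(k-1)(n-k+1)+\binom{k-1}{2}=(k-1)n-\binom k2$ edges.

With exactly $(k-1)n-\binom k2+1$ edges, the subgraph in Fact \ref{fact} may have to use every vertex, as the join of $K_{k-2}$ and $C_{n-k+2}$ shows. The following conjecture from \cite{efrs}, whose case $k=3$ is due to Erd\H{o}s (see also \cite{erdos}), says that the next edge changes this drastically.

\begin{conj}\label{conj}
For each $k\geq 2$ there is an $\eps_k>0$ with the following property. If a graph has $n\geq k-1$ vertices and $(k-1)n-\binom k2+2$ edges, then it has a subgraph of minimum degree at least $k$ on at most $(1-\eps_k)n$ vertices.
\end{conj}

It was shown in \cite{efrs} that one can omit $\Omega_k(\sqrt n)$ vertices, and Mousset, Noever and \v{S}kori\'{c} \cite{mns} raised this to $\Omega_k(n/\log n)$. Sauermann \cite{sauermann} then proved the conjecture. Her theorem states that for $1\leq t\leq\binom k2-2$, in a graph with $n\geq k-1$ vertices and at least $(k-1)n-t$ edges, one can omit $n/\max(10^4k^2,100kt)$ vertices. This gives $\eps_k=\Omega(k^{-3})$ in Conjecture \ref{conj}, and it gives a proportion $\Omega(k^{-2})$ when $t=O(k)$. We are not aware of any later improvement. For much denser graphs, see the recent work of Hunter, Janzer, Janzer and Sudakov \cite{hjjs}.

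In this paper we determine the best constant in Conjecture \ref{conj} asymptotically. The case $k=2$ just asks for a short cycle in a graph with $n+1$ edges, so we take $k\geq 3$.

\begin{theo}\label{thm}
Let $k\geq 3$, and let $G$ be a graph with $n\geq k-1$ vertices and at least $(k-1)n-\binom k2+2$ edges. Then $G$ has a subgraph of minimum degree at least $k$ on at most
$$\left(1-\frac{1}{2(k+6)^2}\right)n$$
vertices.
\end{theo}

This improves the bound of \cite{sauermann} for all $k$ and $t$. For instance, in Erd\H{o}s's case $k=3$ it gives $\eps_3=1/162$ in place of $1/90000$. The next theorem shows that neither the exponent nor the leading constant can be improved, even for large $n$.

\begin{theo}\label{thm-sharp}
Let $q$ be a prime power with $2\leq q\leq k-2$. For all sufficiently large $n$ there is a graph with $n$ vertices and $(k-1)n-\binom k2+2$ edges in which every subgraph of minimum degree at least $k$ has at least
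$$\left(1-\frac{1}{2q^2+2q+1}\right)n-2k^2$$
vertices.
\end{theo}

By the prime number theorem we can take $q=(1-o(1))k$, which yields the following.

\begin{coro}
The largest constant $\eps_k$ for which Conjecture \ref{conj} holds satisfies
$$\eps_k=\frac{1+o(1)}{2k^2}\qquad\text{as }k\to\infty.$$
If $k-2$ is a prime power, then $2k^2-6k+5\leq 1/\eps_k\leq 2(k+6)^2$.
\end{coro}

The bound in \cite{sauermann} gains a factor of order $k$ from about $\binom k2$ additional edges. It turns out that no fixed number of additional edges changes the true order of magnitude.

\begin{theo}\label{thm-more}
Let $k\geq 3$ and let $t\leq\binom k2-2$ be an integer, possibly negative. For all sufficiently large $n$ there is a graph with $n$ vertices and $(k-1)n-t$ edges in which every subgraph of minimum degree at least $k$ has more than
$$\left(1-\frac{2}{(k-1)^2}\right)n$$
vertices.
\end{theo}

So Theorem \ref{thm} is best possible up to a factor $4+o(1)$ for every such $t$. We do not determine the leading constant when $t<\binom k2-2$.

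The proof of Theorem \ref{thm} has two parts. The main part shows that in a smallest counterexample, the number of vertices that can be omitted is at least a $1/(k+9)$ fraction of the number of vertices of degree $k$. The other part uses a random selection to handle the vertices that have larger degree and no neighbour of degree $k$.

Several ingredients come from earlier work. Distinguishing whether there are many or few vertices of degree $k$ goes back to \cite[Lemma 4]{efrs}. Our blocks are a variant of the maximal good sets of \cite{mns}. The principle that only few vertices need protection in a $(k-1)$-degenerate graph with nearly the maximum number of edges is also from \cite{mns}. From \cite{sauermann} we take the idea of constructing a partial colouring in which each colour class can be deleted, with the largest good sets left uncoloured. In \cite{sauermann} this is done in dyadic stages with $401k$ colours. Here we colour in a single pass along a degeneracy ordering, using $k+2$ colours. We also use that the end of this ordering needs much less protection than its edge deficit of order $k^2$ suggests, and this is what removes the dependence on $t$.

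\textit{Organization.} Section \ref{sect2} deduces Theorem \ref{thm} from our key lemma, Lemma \ref{key}. The ordering needed for that lemma is set up in Section \ref{sect3}, and the lemma is proved in Section \ref{sect4}. Section \ref{sect5} contains the constructions for Theorems \ref{thm-sharp} and \ref{thm-more} and can be read independently.

\textit{Notation.} Graphs are finite and simple, and a graph of minimum degree at least $k$ is understood to be non-empty. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N(v)$ for the set of neighbours of a vertex $v$. For $X\su V(G)$, let $e(X)$ be the number of edges with both ends in $X$, and $\e(X)$ the number of edges with at least one end in $X$. The subgraphs induced by $X$ and by its complement are $G[X]$ and $G-X$. Two disjoint sets are adjacent if some edge joins them. We put $x^+=\max(x,0)$. Finally, the \emph{excess} of a graph $H$ is
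$$\exc(H)=e(H)-(k-1)v(H)+\binom k2 .$$
Thus Fact \ref{fact} concerns graphs of excess at least $1$, and Theorem \ref{thm} concerns graphs of excess at least $2$.

\section{Proof of Theorem \ref{thm}}\label{sect2}

Fix $k\geq 3$ and suppose that $G$ is a counterexample to Theorem \ref{thm} with the smallest possible number $n$ of vertices. After deleting edges we may assume that $\exc(G)=2$. Graphs on $k-1$ or $k$ vertices have excess at most $0$, so $n\geq k+1$. The graph $G$ stays fixed until the end of Section \ref{sect4}. Write $V=V(G)$, and let $V_i$ and $V_{\geq i}$ be the sets of vertices of degree exactly $i$ and at least $i$.

For $v\in V$ and $X\su V$ define
$$r(v)=\deg(v)-k+1\qquad\text{and}\qquad f(X)=\e(X)-(k-1)|X|.$$
Then
\begin{equation}\label{eq-f}
f(X)=\sum_{v\in X}r(v)-e(X)=2-\exc(G-X).
\end{equation}

\begin{claim}[see Claim 2.1 in \cite{sauermann}]\label{claim-f}
If $1\leq |X|\leq n-k+1$, then $f(X)\geq 1$.
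\end{claim}
\begin{proof}
Otherwise $G-X$ has at least $k-1$ vertices and excess at least $2$. By the minimality of $n$ it satisfies the conclusion of Theorem \ref{thm}, and then so does $G$.
\end{proof}

Applied to single vertices, the claim shows that $G$ has minimum degree at least $k$.

\begin{defi}
A set $X\su V$ is \emph{removable} if $G-X$ has a subgraph of minimum degree at least $k$. It is \emph{tight} if $1\leq|X|\leq n-k+1$ and $f(X)=1$. A \emph{block} is an inclusion-maximal tight set.
\end{defi}

Let $M$ be the largest size of a removable set. Since $G$ is a counterexample,
\begin{equation}\label{eq-n}
n>2(k+6)^2M.
\end{equation}
By (\ref{eq-f}) and Fact \ref{fact}, every tight set is removable, and so has at most $M$ vertices. A vertex of degree $k$ forms a tight set, and if there is no such vertex, then every single vertex is removable. Hence $M\geq 1$, and (\ref{eq-n}) implies
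\begin{equation}\label{eq-room}
20(k+1)M\leq n-k.
\end{equation}

Blocks have the same basic properties as the maximal good sets in \cite{mns,sauermann}, for the same reasons.

\begin{claim}\label{claim-blocks}
Every vertex of degree $k$ lies in a block. Distinct blocks are disjoint and non-adjacent. If $D$ is a block and $v\notin D$, then $v$ has at least $k$ neighbours outside $D$.
\end{claim}
\begin{proof}
The first statement holds because a vertex of degree $k$ forms a tight set. By Claim \ref{claim-f} and (\ref{eq-room}), every non-empty set $X$ with $|X|\leq 2M$ and $f(X)\leq 1$ is tight. Let $D\neq D'$ be blocks. If they intersect, then
$$f(D\cup D')\leq f(D)+f(D')-f(D\cap D')\leq 1$$
by Claim \ref{claim-f}. If they are disjoint and adjacent, then $f(D\cup D')\leq f(D)+f(D')-1=1$. In both cases $D\cup D'$ is tight, contradicting maximality. Likewise, if $v\notin D$ has at most $k-1$ neighbours outside $D$, then $f(D\cup\{v\})\leq f(D)=1$, which again contradicts maximality.
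\end{proof}

The following lemma is the heart of the proof. We prove it in Sections \ref{sect3} and \ref{sect4}.

\begin{lem}\label{key}
The union of all blocks has at most $(k+9)M$ vertices.
\end{lem}

Let $A$ be the set of vertices outside $V_k$ that have a neighbour in $V_k$, and put
$$S=V\mi(V_k\cup A),\qquad T=S\cap V_{k+1}.$$
By Claim \ref{claim-blocks} and Lemma \ref{key},
\begin{equation}\label{eq-A}
|V_k|\leq (k+9)M\qquad\text{and}\qquad |A|\leq k(k+9)M.
\end{equation}

It remains to bound $|S|$, and for this we look for removable subsets of $S$. An \emph{obstacle} for a set $X\su V$ is a pair $(v,Q)$ with $v\in V$, $Q\su N(v)\cap X$ and $|Q|=r(v)$. Suppose that for each obstacle $(v,Q)$ we discard one element of $Q$ from $X$. Every vertex $v\in V$ has at most $r(v)-1$ neighbours in the resulting set, and so at least $k$ neighbours outside it. The resulting set is therefore removable, which shows that
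\begin{equation}\label{eq-obst}
M\geq |X|-(\text{number of obstacles for }X)\qquad\text{for all }X\su V.
\end{equation}

\begin{lem}\label{lem-T}
$|T|\leq 6(k+1)M$.
\end{lem}
\begin{proof}
Suppose not, and take $T'\su T$ of size $\tau=6(k+1)M+1$. By (\ref{eq-room}) we have $3\tau\leq n-k$. Put $b(v)=|N(v)\cap T'|-r(v)$ and $Y=\{v\in V: b(v)\geq 0\}$. Each $v\in Y$ satisfies $b(v)\leq k-1$. It also has a neighbour in $T'\su S$, so $r(v)\geq 2$. We first show that
\begin{equation}\label{eq-b}
\sum_{v\in Y}b(v)\leq 2\tau.
\end{equation}
Let $Y_0=Y\cap T'$. As $r(v)=2$ on $T'$, (\ref{eq-f}) and Claim \ref{claim-f} give
$$\sum_{v\in Y_0}b(v)\leq e(T')+e(Y_0)-2|Y_0|=e(T')-f(Y_0)\leq e(T').$$
So if (\ref{eq-b}) fails, then the sum of $b(v)$ over $Y\mi T'$ exceeds $2\tau-e(T')=f(T')$. Choose a minimal $Y_1\su Y\mi T'$ with $\sum_{v\in Y_1}b(v)\geq f(T')$. Since the $b(v)$ are non-negative integers, $|Y_1|\leq f(T')\leq 2\tau$. But then $|T'\cup Y_1|\leq 3\tau$ and
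$$f(T'\cup Y_1)\leq f(T')-\sum_{v\in Y_1}b(v)\leq 0,$$
contradicting Claim \ref{claim-f}. This proves (\ref{eq-b}).

Let $X$ contain each vertex of $T'$ independently with probability $p=\frac1{3(k+1)}$. For $0\leq b\leq k-1$ the quantity $\binom{b+r}{r}p^r$ decreases in $r$. Hence the expected number of obstacles for $X$ is
\begin{align*}
\sum_{v\in Y}\binom{b(v)+r(v)}{r(v)}p^{r(v)}
&\leq \frac{p^2}{2}\sum_{v\in Y}(b(v)+2)(1+b(v))\\
&\leq \frac{p^2}2\sum_{v\in Y}\Big(|N(v)\cap T'|+(k+1)b(v)\Big)
\leq \frac{p^2}{2}\cdot 3(k+1)\tau=\frac{p\tau}{2}.
\end{align*}
Taking expectations in (\ref{eq-obst}) gives $M\geq p\tau/2>M$, a contradiction.
\end{proof}

For the whole set $S$, independent sampling would lose a constant factor. We instead use a random ordering, as in the well-known proof of the Caro--Wei bound for independent sets (see \cite{alonspencer}).

\begin{lem}\label{lem-S}
$|S|\leq (k^2+13k+36)M$.
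\end{lem}
\begin{proof}
Put $h=\binom{k+9}{2}=\frac12(k^2+17k+72)$. Say that two distinct vertices of $S$ \emph{conflict} if they have a common neighbour of degree $k+1$. If $d(x)$ denotes the number of vertices in conflict with $x\in S$, then
\begin{equation}\label{eq-d}
\sum_{x\in S}d(x)\leq k(k+1)|V_{k+1}|.
\end{equation}
Let $C(x)$ consist of the vertices in conflict with $x$, together with enough new dummy elements to make $|C(x)|+1=\max(d(x)+1,h)$. Order $S$ and all the dummy elements uniformly at random, and let $X$ be the set of those $x\in S$ that precede every element of $C(x)$. Then
\begin{equation}\label{eq-prob}
\Pr(x\in X)=\frac{1}{\max(d(x)+1,h)}\geq \frac1h-\frac{d(x)+1}{4h^2}.
\end{equation}
The inequality is trivial if $d(x)+1\leq h$, and otherwise follows from $\frac1y+\frac{y}{4h^2}\geq\frac1h$ for $y>0$.

There is no obstacle $(v,Q)$ for $X$ with $r(v)=1$, because vertices of degree $k$ have no neighbours in $S$. There is none with $r(v)=2$, because $X$ does not contain two conflicting vertices.

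Now let $Q\su S$ have size $r\geq3$. We claim that $\Pr(Q\su X)\leq\binom{h-1+r}{r}^{-1}$. We may assume that no two vertices of $Q$ conflict. If $Q\su X$, then for some $x\in Q$ the following happens: $x$ is the last element of $Q$, and all of $Q$ precedes all of $C(x)$. For fixed $x$ this has probability $\frac1r\binom{|C(x)|+r}{r}^{-1}$. As $|C(x)|\geq h-1$, summing over $x$ proves the claim. So for a vertex $v$ with $r(v)=r\geq3$, the expected number of obstacles $(v,Q)$ is at most
$$\binom{k-1+r}{r}\binom{h-1+r}{r}^{-1}=\prod_{i=0}^{r-1}\frac{k+i}{h+i}\leq\frac{k(k+1)(k+2)}{h^3}.$$

Take expectations in (\ref{eq-obst}), use (\ref{eq-d}) and (\ref{eq-prob}), and multiply by $h$. This gives
$$hM\geq\Big(1-\frac1{4h}\Big)|S|-\alpha|V_{k+1}|-\beta|V_{\geq k+2}|,\qquad\text{where}\quad \alpha=\frac{k(k+1)}{4h},\quad \beta=\frac{k(k+1)(k+2)}{h^2}.$$
We have $\beta\leq\alpha$, since $h\geq 4(k+2)$. Therefore
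$$\alpha|V_{k+1}|+\beta|V_{\geq k+2}|\leq\alpha(|A|+|T|)+\beta|S|.$$
By (\ref{eq-A}) and Lemma \ref{lem-T} we have $|A|+|T|\leq(k^2+15k+6)M\leq 2hM$, and so
$$\Big(1-\frac1{4h}-\beta\Big)|S|\leq\Big(h+\frac{k(k+1)}2\Big)M=(k^2+9k+36)M.$$
Finally, $\frac14+h\beta\leq\frac14+2k\cdot\frac{k+1}{k+8}\leq 2k$, so the bracket on the left is at least $1-2k/h$. We conclude that
$$|S|\leq (k^2+9k+36)\Big(1+\frac{4k}{k^2+13k+72}\Big)M\leq(k^2+13k+36)M,$$
as required.
\end{proof}

Combining (\ref{eq-A}) with Lemma \ref{lem-S}, we obtain
$$n=|V_k|+|A|+|S|\leq(2k^2+23k+45)M<2(k+6)^2M.$$
This contradicts (\ref{eq-n}), so Theorem \ref{thm} follows once Lemma \ref{key} is proved.

\section{Preparations for the proof of Lemma \ref{key}}\label{sect3}

Let $D_1,\dots,D_m$ be the blocks, numbered so that $|D_1|\geq\dots\geq|D_m|$. If their union is removable, then Lemma \ref{key} is trivial. So we may let $j$ be the least index for which
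$$Z=D_1\cup\dots\cup D_j$$
is not removable. Every block is removable, so $j\geq 2$. By the choice of $j$,
\begin{equation}\label{eq-sizes}
|D_1|+\dots+|D_{j-1}|\leq M,\qquad\text{and hence}\qquad |D_i|\leq\frac{M}{j-1}\quad\text{for all }i\geq j.
\end{equation}
In particular $|Z|\leq 2M\leq n-k$. By (\ref{eq-sizes}), we can afford to leave $O(j)$ blocks uncoloured.

Call a vertex \emph{plain} if it lies in no block. Plain vertices have degree at least $k+1$. A \emph{piece} is a block or a single plain vertex, so the pieces partition $V$. We arrange them in a list.

\begin{proc}\label{proc-order}
Begin the list with $D_1,\dots,D_j$. As long as some piece is unlisted, choose a vertex $v$ of degree at most $k-1$ in the graph induced by the unlisted pieces. Append $v$, and then append all unlisted blocks adjacent to $v$, in any order. These blocks are the \emph{children} of $v$, and $v$ is their \emph{parent}.
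\end{proc}

Such a vertex $v$ exists because $Z$ is not removable. At the start of each round no unlisted block is adjacent to a listed piece, by Claim \ref{claim-blocks} and induction. So the vertices of unlisted blocks still have degree at least $k$, and $v$ is indeed plain. The list has the following properties.
\begin{itemize}
\item[(I)] Each plain vertex has at most $k-1$ neighbours in later pieces. In particular, it has at most $k-1$ children.
\item[(II)] Each block $D\not\su Z$ has a parent, and the parent is the only vertex in an earlier piece that is adjacent to $D$.
\end{itemize}

Let $L$ be the union of the shortest final segment of the list that covers at least $k$ vertices. Since $|Z|\leq n-k$, the set $L$ is disjoint from $Z$.

\begin{claim}\label{claim-L}
The set $L$ consists of at most $k$ pieces, and only the first of them can be a block.
\end{claim}
\begin{proof}
The pieces of $L$ after the first cover at most $k-1$ vertices, which gives the first statement. By (II), a vertex of a block $D\not\su Z$ has at least $k-1$ neighbours in $D$ and later pieces. So the final segment starting at $D$ covers at least $k$ vertices, which gives the second statement.
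\end{proof}

In particular, no vertex of $L$ has a child. For each plain vertex $v$ we now define a set $F(v)\su N(v)$. If $v\in L$, let $F(v)=N(v)\cap L$. If $v\notin L$, let $F(v)$ consist of $N(v)\cap L$ together with exactly one neighbour of $v$ from each later piece outside $L$ that is adjacent to $v$. By (II), such a piece is either a plain vertex or a child of $v$. Put
$$w(v)=k-1-|F(v)|.$$
Call $v$ \emph{exact} if $w(v)=0$ and \emph{deficient} if $w(v)\geq 1$. By (I), every plain vertex outside $L$ is exact or deficient. Let
$$W=\sum_{v\notin L\text{ plain}}w(v)\qquad\text{and}\qquad W_L=\sum_{v\in L\text{ plain}}w(v)^+.$$
It is important that the following bound does not involve $k$.

\begin{lem}\label{lem-waste}
$W+\frac12W_L\leq j-2$.
\end{lem}
\begin{proof}
We count the edges that meet $V\mi L$. Each block $D$ outside $L$ meets $(k-1)|D|+1$ edges, and no edge meets two blocks. Each of the remaining edges joins a plain vertex $v\notin L$ to a vertex of $L$ or to a later plain vertex, and we assign it to $v$. The number of edges assigned to $v$ plus the number of children of $v$ outside $L$ equals $|F(v)|$. Apart from $D_1,\dots,D_j$, every block outside $L$ is the child of exactly one plain vertex outside $L$. Hence
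$$f(V\mi L)=j+\sum_{v\notin L\text{ plain}}\big(|F(v)|-(k-1)\big)=j-W.$$
By (\ref{eq-f}) this means that $\exc(G[L])=2-j+W$.

The graph $G[L]$ has at least $k$ vertices. It has no subgraph of minimum degree at least $k$, as $Z$ is not removable. So its vertices can be ordered such that each has at most $k-1$ later neighbours. Add edges so that the last $k$ vertices form a clique and each other vertex has exactly $k-1$ later neighbours. The resulting graph has excess $0$, so we have added $j-2-W$ edges. It also has minimum degree at least $k-1$, so the degree of each plain vertex $v\in L$ has grown by at least $w(v)^+$. Thus $W_L\leq 2(j-2-W)$.
\end{proof}

For each deficient vertex $v$ choose a set $R(v)\su N(v)\mi F(v)$, of size $w(v)+2$ if $v\notin L$ and of size $w(v)+1$ if $v\in L$. This is possible because $\deg(v)\geq k+1$. By Lemma \ref{lem-waste}, the total size of these sets is at most $3W+2W_L\leq 4(j-2)$.

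Call a piece \emph{reserved} if it lies in $L$ or meets one of the sets $R(v)$. By Claim \ref{claim-L},
\begin{equation}\label{eq-reserved}
\text{at most $4(j-2)+k$ pieces are reserved, and at most $4(j-2)+1$ of them are blocks.}
\end{equation}
We want the reserved pieces to stay uncoloured. Since colours will sometimes be forced on a piece by earlier pieces, we trace each reserved piece back through the list.

For an exact vertex $v$ put $B(v)=N(v)\mi F(v)$. If $v\notin L$, then by (I) this is precisely the set of neighbours of $v$ in earlier pieces. If $v\in L$, then $B(v)=N(v)\mi L$. In both cases $B(v)$ is disjoint from $L$ and lies in pieces that precede $v$. We have $|B(v)|\geq 2$. Moreover, $B(v)$ is not contained in a block, by Claim \ref{claim-blocks}, because $v$ has only $k-1$ neighbours outside $B(v)$. So $B(v)$ meets at least two pieces.

\begin{defi}
For an exact vertex $v$, let $\sigma(v)$ be the first and $\pi(v)$ the last piece that meets $B(v)$. For a block $D\not\su Z$, let $\pi(D)$ be its parent. On all other pieces $\pi$ is undefined. A piece is \emph{marked} if it can be obtained from a reserved piece by applying $\pi$ zero or more times. The \emph{load} $\lambda(P)$ of a piece $P$ is the number of marked pieces $P'$ with $\pi(P')=P$.
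\end{defi}

There may be very many marked pieces, but few of them can have large load.

\begin{claim}\label{claim-load}
$\sum_P(\lambda(P)-1)^+\leq 4(j-2)+k-1$, where the sum is over all pieces.
\end{claim}
\begin{proof}
Unmarked pieces have load $0$. The map $\pi$ always leads to an earlier piece, so it is undefined on the first marked piece. Hence the sum of $\lambda(P)-1$ over all marked pieces $P$ is at most $-1$. The negative terms of this sum equal $-1$ and come from marked pieces of load $0$, all of which are reserved. The claim now follows from (\ref{eq-reserved}).
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sect4}

We colour some of the pieces with the colours $1,\dots,k+2$. To colour a piece means to give that colour to all of its vertices. A set is \emph{monochromatic} if all of its vertices are coloured and have the same colour.

\begin{proc}\label{proc-colour}
Initially nothing is coloured. Go through the plain vertices $v\notin L$ in the order of the list, and treat $v$ and its children as follows.
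\begin{itemize}
\item \emph{Rule 1.} If $v$ is exact and $B(v)$ is monochromatic, give the colour of $B(v)$ to $v$ and to all children of $v$.
\item \emph{Rule 2.} Otherwise leave $v$ uncoloured. If $v$ is exact, choose a two-element set $B'(v)\su B(v)$ that is not monochromatic. Whether or not $v$ is exact, go through its non-reserved children in order of non-increasing load. A colour is \emph{forbidden} for such a child $D$ if at this moment it appears
\begin{itemize}
\item[(a)] on another child of $v$, or
\item[(b)] on $B'(v)$, in case $v$ is exact, or
\item[(c)] on $\sigma(u)$ for some marked exact vertex $u$ with $\pi(u)=D$.
\end{itemize}
Give $D$ a colour that is not forbidden. If there is none, leave $D$ uncoloured and call it \emph{skipped}.
\end{itemize}
\end{proc}

The blocks in $Z$ are never coloured, and a plain vertex can be coloured only by Rule 1. When we reach $v$, the state of every piece that precedes $v$ is already final.

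\begin{claim}\label{claim-marked}
If $v$ is a marked exact vertex, then $B(v)$ is not monochromatic. Moreover, all reserved pieces are uncoloured.
\end{claim}
\begin{proof}
We prove the first statement by induction along the list. So assume that Rule 1 is not applied to any marked vertex that precedes $v$. The piece $P=\pi(v)$ is marked, precedes $v$ and meets $B(v)$. If $P$ is a plain vertex or a block in $Z$, then it is uncoloured and we are done. Otherwise $P$ is a block whose parent is marked, so the parent is treated by Rule 2. The piece $\sigma(v)$ precedes $P$ in the list. Hence either it is another child of the same parent, or its state is final before any child of this parent is treated. By (a) and (c), the pieces $P$ and $\sigma(v)$ do not receive the same colour. Both meet $B(v)$, so $B(v)$ is not monochromatic.

Thus Rule 1 is never applied to a marked vertex, and in particular reserved plain vertices are uncoloured. A reserved block outside $Z$ has a marked parent, and Rule 2 does not colour reserved children.
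\end{proof}

Let $X_c$ be the set of vertices of colour $c$ at the end of Procedure \ref{proc-colour}.

\begin{claim}\label{claim-class}
For each colour $c$, the graph $G-X_c$ has minimum degree at least $k$. In particular, $|X_c|\leq M$.
\end{claim}
\begin{proof}
The graph $G-X_c$ is non-empty, since it contains $Z$. By Rule 1 and (II), we have the following.
\begin{itemize}
\item[($*$)] If a plain vertex $u$ has colour $c$, then so does every neighbour of $u$ that lies in an earlier piece or in a block.
\end{itemize}
Let $v\in V\mi X_c$. We need to find $k$ neighbours of $v$ outside $X_c$. Recall from Claim \ref{claim-marked} that $L$ and all the sets $R(u)$ are uncoloured.

\textbf{Case A: $v$ lies in a block.} This block does not have colour $c$ and is not adjacent to any other block. By ($*$), no plain neighbour of $v$ has colour $c$. So all of the at least $k$ neighbours of $v$ lie outside $X_c$.

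\textbf{Case B: $v$ is plain and $v\in L$.} The set $F(v)\su L$ is uncoloured. If $w(v)<0$, then $|F(v)|\geq k$. If $v$ is deficient, then $F(v)\cup R(v)$ consists of $k$ uncoloured neighbours. If $v$ is exact, then $|F(v)|=k-1$. In this case Claim \ref{claim-marked} applies to $v$, which is reserved and hence marked, so $B(v)$ contains a further neighbour outside $X_c$.

\textbf{Case C: $v$ is plain and $v\notin L$.} By ($*$), no later plain neighbour of $v$ has colour $c$. So the vertices of $F(v)\cap X_c$ lie in distinct children of $v$.

If $v$ is treated by Rule 1, then its children and $B(v)$ have the same colour as $v$, which is not $c$. Hence no neighbour of $v$ has colour $c$.

If $v$ is treated by Rule 2, then at most one child has colour $c$, by (a). If $v$ is deficient, it follows that at most one of the $k+1$ vertices of $F(v)\cup R(v)$ has colour $c$. If $v$ is exact, then at most one vertex of $B'(v)$ has colour $c$, and if one does, then no child does, by (b). So at most one of the $k+1$ vertices of $F(v)\cup B'(v)$ has colour $c$.
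\end{proof}

\begin{claim}\label{claim-skipped}
At most $2(j-2)+1$ blocks are skipped.
\end{claim}
\begin{proof}
Suppose that $v$ has $b\geq 1$ skipped children. Let $D$ be the last of them to be treated, and let $a$ be the number of children of $v$ that were coloured before $D$ was treated. By (I) we have $a+b\leq k-1$. All colours are forbidden for $D$, so $a+2+\lambda(D)\geq k+2$, that is, $\lambda(D)-1\geq k-1-a$. The $a+b$ children treated up to and including $D$ all have load at least $\lambda(D)$. Their contribution to the sum in Claim \ref{claim-load} is therefore at least
$$(a+b)(k-1-a)=b(k-1)+a(k-1-a-b)\geq b(k-1).$$
Summing over $v$ and using $k\geq 3$, we see that the number of skipped blocks is at most
$$\frac{4(j-2)+k-1}{k-1}\leq 2(j-2)+1,$$
as claimed.
\end{proof}

Every uncoloured block lies in $Z$, is reserved or is skipped. So by (\ref{eq-reserved}) and Claim \ref{claim-skipped}, the number of uncoloured blocks other than $D_1,\dots,D_{j-1}$ is at most
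$$1+\big(4(j-2)+1\big)+\big(2(j-2)+1\big)\leq 6(j-1).$$
By (\ref{eq-sizes}), the uncoloured blocks together have at most $M+6M$ vertices. By Claim \ref{claim-class}, the coloured blocks together have at most $(k+2)M$ vertices. The total is at most $(k+9)M$. This proves Lemma \ref{key}, and with it Theorem \ref{thm}.

\section{Proofs of Theorems \ref{thm-sharp} and \ref{thm-more}}\label{sect5}

Both constructions start from an acyclic orientation $\Gamma$ of a graph in which all out-degrees $d^+(v)$ are at most $k-1$. A \emph{source} is a vertex whose in-degree $d^-(v)$ is $0$. We form a graph $G(\Gamma)$ by forgetting the orientation and adding a clique on $k$ new vertices. We join each source $v$ to $k-d^+(v)$ vertices of the clique, and each other vertex $v$ of $\Gamma$ to $k-1-d^+(v)$ of them.

If $\Gamma$ has $s$ sources, then $G(\Gamma)$ has $\binom k2+(k-1)v(\Gamma)+s$ edges, so its excess is $s$. To adjust the number of vertices we may \emph{pad} $G(\Gamma)$ with new vertices, each joined to $k-1$ vertices of the clique. This changes neither the excess nor the subgraphs of minimum degree at least $k$.

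A \emph{wire} in $\Gamma$ is a directed path whose vertices have in-degree at most $1$ in $\Gamma$. Given disjoint wires $P$ and $P'$, a \emph{$(P,P')$-chain} is a directed path, disjoint from both, such that each of its vertices receives one arc from $P$, its first vertex also receives one arc from $P'$, and all of its vertices have in-degree exactly $2$ in $\Gamma$. A chain with a single vertex is called a \emph{gate}, and $P$ and $P'$ are its \emph{inputs}. A wire whose first vertex receives an arc from a gate is an \emph{output} of that gate.

\begin{lem}\label{lem-missing}
Let $H$ be a subgraph of $G(\Gamma)$ of minimum degree at least $k$, and call a vertex of $\Gamma$ \emph{missing} if it is not in $H$. Then the following hold.
\begin{itemize}
\item[(i)] A vertex $v$ of $\Gamma$ with at least $\max(1,d^-(v))$ missing neighbours is missing.
\item[(ii)] Some source is not missing.
\item[(iii)] If a wire contains or is adjacent to a missing vertex, then the whole wire is missing.
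\item[(iv)] If a vertex of a $(P,P')$-chain is missing, then both $P$ and $P'$ are missing.
\end{itemize}
\end{lem}
\begin{proof}
The degree of $v$ in $G(\Gamma)$ is $k-1+\max(1,d^-(v))$. This gives (i), and (iii) follows from (i). If all sources were missing, then by (i) and acyclicity all of $\Gamma$ would be missing. Then $H$ would have at most $k$ vertices, which is impossible. This proves (ii).

In (iv), the wire $P$ is missing by (iii), so every vertex of the chain has a missing neighbour in $P$. By (i), the predecessor of a missing vertex on the chain is then missing too. So the first vertex of the chain is missing, and $P'$ is missing by (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
An affine plane of order $q$ has $q^2$ points and $q(q+1)$ lines, and any two points lie on a common line. Each line has $q$ points. The lines form $q+1$ parallel classes, which we number $0,\dots,q$, and the $q$ lines of each class partition the points. Take $N\geq1$ disjoint copies of such a plane and define $\Gamma$ as follows, with indices $i$ taken modulo $q+1$.
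\begin{itemize}
\item For $i=0,\dots,q$ there is a wire $P_i$, namely $p_{i,0}\to p_{i,1}\to\dots\to p_{i,N}$.
\item There is a gate $u$ that receives arcs from $p_{0,0}$ and $p_{1,0}$ and sends arcs to $p_{2,0},\dots,p_{q,0}$.
\item The $Nq$ lines of class $i$ from all the planes are the vertices of a $(P_i,P_{i+1})$-chain. The lines of class $i$ in the $a$-th plane each receive an arc from $p_{i,a}$, and the first vertex of the chain also receives an arc from $p_{i+1,0}$.
\item Each point of each plane is a vertex, and it receives an arc from every line through it.
\end{itemize}
All arcs respect the order $P_0,P_1,u,P_2,\dots,P_q$, chains, points, so $\Gamma$ is acyclic. The vertices $p_{i,0}$ have out-degree at most $3\leq q+1$, and all other out-degrees are also at most $q+1\leq k-1$. The only sources are $p_{0,0}$ and $p_{1,0}$. Thus $G(\Gamma)$ has excess $2$, and it has
$$(2q^2+2q+1)N+q+2+k$$
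vertices.

Consider a subgraph $H$ of minimum degree at least $k$, and apply Lemma \ref{lem-missing}. By (ii) and (iv), the gate $u$ is not missing. It is adjacent to all the wires $P_i$, so by (i) at most one of them is missing. By (iv), no line is missing, and so by (i) every line has at most one missing neighbour.

Suppose first that some wire $P_i$ is missing. Then every line of class $i$ already has a missing neighbour, so none of its points is missing. These lines cover all the points, so exactly $N+1$ vertices of $\Gamma$ are missing. Now suppose that no wire $P_i$ is missing, so that only points can be missing. Any two points of a plane lie on a common line, so at most one point is missing from each plane. In both cases $H$ omits at most $N+1+k$ vertices of $G(\Gamma)$.

Given a large $n$, choose $N$ maximal such that $G(\Gamma)$ has at most $n$ vertices, and pad it with at most $2q^2+2q$ vertices to reach $n$. Every subgraph of minimum degree at least $k$ then omits at most
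$$N+1+k+2q^2+2q\leq\frac{n}{2q^2+2q+1}+2k^2$$
vertices, as required.
\end{proof}

If there are many sources, then all but one of them may be missing. We therefore use several levels of gates to bring the proportion of missing wires down to $1/(k-1)$.

\begin{proof}[Proof of Theorem \ref{thm-more}]
We need a graph of excess $s=\binom k2-t\geq 2$. Fix $\ell\geq 1$ such that
$$(1-1/s)^{2^{\ell-1}}\leq\frac1{k-1}.$$
We build $\Gamma$ from wires on levels $0,\dots,\ell$, and write $m_i$ for the number of wires on level $i$. Level $0$ consists of $s$ wires, whose first vertices are the sources. For each $i<\ell$ and each unordered pair of distinct wires on level $i$, we add a gate with these two inputs and with $k-1$ new wires as outputs. These outputs form level $i+1$. Note that $m_i\geq 2$ for all $i$. A wire on level $i<\ell$ has $m_i-1$ vertices, each of which sends an arc to one gate.

Put $m=m_\ell$ and let $N$ be large. Each wire on level $\ell$ has $(m-1)(N+1)$ vertices. For each ordered pair $(P,P')$ of distinct wires on level $\ell$, we add a $(P,P')$-chain with $(k-2)N$ vertices. It uses $N$ vertices of $P$, each sending $k-2$ arcs to the chain, and one vertex of $P'$. No vertex of a wire is used for two chains. Then $\Gamma$ is acyclic, has $s$ sources, and has out-degrees at most $k-1$.

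Consider a subgraph $H$ of $G(\Gamma)$ of minimum degree at least $k$, and let $x_i$ be the proportion of missing wires on level $i$. By Lemma \ref{lem-missing}(ii) we have $x_0\leq 1-1/s$. Among the gates with inputs on level $i$, the proportion with two missing inputs is at most $x_i^2$, and the proportion with no missing input is at most $(1-x_i)^2$. A gate with at most one missing input is not missing, by Lemma \ref{lem-missing}(iv), so it has at most one missing neighbour. Thus it has no missing output if one input is missing, and at most one missing output if no input is missing. It follows that
$$x_{i+1}\leq x_i^2+\frac{(1-x_i)^2}{k-1}=\frac1k+\frac{k}{k-1}\Big(x_i-\frac1k\Big)^2.$$
In terms of $y_i=(kx_i-1)/(k-1)$, this says that $y_{i+1}\leq y_i^2$. We also have $y_0\leq 1-1/s$, and $y_i\geq-1/(k-1)$ for all $i$. By induction,
$$|y_i|\leq\max\Big((1-1/s)^{2^i},\frac1{k-1}\Big).$$
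So $y_\ell\leq y_{\ell-1}^2\leq(k-1)^{-2}$, which means that $x_\ell\leq 1/(k-1)$.

In what follows, the implicit constants depend only on $k$ and $s$. The graph $G(\Gamma)$ has $(k-1)m(m-1)N+O(1)$ vertices, so any large $n$ can be reached by choosing $N$ and padding with $O(1)$ vertices. By Lemma \ref{lem-missing}(iv), at most $x_\ell^2m(m-1)$ of the chains attached to level $\ell$ contain a missing vertex. Hence the number of vertices outside $H$ is at most
$$m(m-1)N\big(x_\ell+(k-2)x_\ell^2\big)+O(1)\leq\frac{2k-3}{(k-1)^3}\,n+O(1).$$
For large $n$ this is less than $2n/(k-1)^2$.
\end{proof}

\end{document}
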